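# On Projection and Resolution in NLSAT: A Doubly Exponential Lower Bound for Linear Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** NLSAT decides quantifier-free real arithmetic by assigning variables in a fixed order and learning clauses from projected conflicts. This problem is decidable in singly exponential time, and the classical lower bounds for cylindrical algebraic decomposition do not cover the algorithm. We show that NLSAT is nevertheless doubly exponential, already on linear inputs. There are formulas with $n$ variables, $O(n)$ binary clauses and bounded coefficients on which every run takes $2^{2^{\Omega(n)}}$ steps, regardless of samples, decisions, restarts and projection operator. The proof uses a level-ordered calculus for which this bound is tight. When fresh hyperplanes are allowed, the same calculus has singly exponential refutations.

## 1 Introduction

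Decision procedures for real arithmetic are a core component of SMT solvers and of the verification tools built on them. One of the most successful is NLSAT [10], from which the model-constructing satisfiability calculus MCSAT [14] developed. NLSAT assigns values to the variables in a fixed order. When a partial assignment cannot be extended, it explains the conflict by a projection in the style of cylindrical algebraic decomposition (CAD) [4] and learns a clause by resolution.

CAD is doubly exponential in the number of variables, and this is unavoidable [2,5,20]. Satisfiability is easier: it is decidable in singly exponential time [17], and it is in NP for linear constraints. NLSAT avoids much of the work of CAD. It projects only the constraints of the current conflict, builds one cell at a time, and merges cells by resolution. Later work has made those cells larger still [3,16]. To our knowledge, it has remained open whether these savings can bring the worst case down to singly exponential, given the best projection operator and the best heuristic choices.

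Proof complexity can answer such a question for all heuristics at once. Kremer, Ábrahám and Ganesh [12] showed that MCSAT is equivalent to the proof system $\mathrm{Res}^*(T)$ if every valid clause is available as an explanation. That idealization removes two restrictions of NLSAT: the variable order, and the limitation to polynomials obtained by projection.

In this paper, we introduce a calculus Proj+Res that keeps both restrictions, and we answer the question negatively. We construct linear formulas with $n$ variables on which every run of NLSAT takes $2^{2^{\Omega(n)}}$ steps. If Fourier–Motzkin explanations are allowed in addition to cells, we obtain the bound $2^{2^{\Omega(\sqrt n)}}$. As in [10], the variable order is given with the input. The bounds count steps, so they do not rely on the cost of algebraic computations.

We also identify the cause of the blow-up. Our formulas have linear-size $\mathrm{Res}^*(T)$ refutations. Even under the order restriction, every unsatisfiable linear formula has a singly exponential refutation once hyperplanes outside the projection are admitted.

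## 2 Preliminaries

### 2.1 Linear Real Arithmetic

We fix real variables $v_1\prec\dots\prec v_n$. A *form* is a nonzero homogeneous linear polynomial with rational coefficients. Its *top variable* is the largest variable $v_j$ occurring in it, and its *level* is $\mathrm{lev}(f)=j$. We identify a hyperplane with any form defining it.

A *literal* is a strict inequality $[f>0]$, taken up to positive scaling. Its *opposite* is $[-f>0]$. A literal of level $j$ is a *lower bound* $[v_j-l>0]$ or an *upper bound* $[u-v_j>0]$, with *root* $l$ or $u$.

A *clause* is a set of literals, read as a disjunction, and a *formula* is a set of clauses. The level of a clause is the largest level of its literals. A clause *mentions* $f$ if it contains $[f>0]$ or its opposite. A point $p$ *falsifies* a clause if $f(p)\le0$ for all its literals $[f>0]$.

An *orientation* declares, for every hyperplane, one of its two literals true and the other false. It need not come from a point.

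### 2.2 Projection

The *resultant* of two distinct hyperplanes of the same level is the difference of their roots. For a formula $F$, let $\mathcal B_n$ consist of the hyperplanes of $F$ and the coordinate hyperplanes. Let $\mathcal B_{j-1}$ consist of the members of $\mathcal B_j$ of level below $j$ and the resultants of its members of level $j$. The *basis* of $F$ is the union of these sets. Every basis hyperplane of level $j$ lies in $\mathcal B_j$, and
$$|\mathcal B_{j-1}|\le|\mathcal B_j|^2. \tag{1}$$

CAD projection operators are built from coefficients, discriminants and (sub)resultants. On linear input, all nonconstant factors they produce belong to the basis.

### 2.3 NLSAT

NLSAT works with constraints $f\bowtie0$, where $\bowtie$ is one of $<,\le,=,\ne,\ge,>$. Its root constraints are equivalent to these when $f$ is linear.

In stage $j$, the variables $v_1,\dots,v_{j-1}$ have values, called the *sample*. The solver decides and propagates constraints of level $j$. Conflict analysis processes these constraints in reverse order before it returns to an earlier stage. We use only the following consequences of the transition rules in [10].

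- **(N1)** Every clause of a run is an input clause, an explanation, or the resolvent of two earlier clauses. Each step creates at most one clause. A run that reports unsatisfiability derives the empty clause.
- **(N2)** If the pivot of a resolution step has level $j$, then both premises have level $j$, and their constraints of lower level are false at the current sample.

Restarts and clause deletion preserve both properties.

Suppose that constraints $\ell_1,\dots,\ell_r$ of level $j$ have no common solution over the sample. An *explanation* is a clause $\neg\ell_1\vee\dots\vee\neg\ell_r\vee\neg\Delta$, where $\Delta$ is a conjunction of lower-level constraints over the basis. We consider two kinds.

*Cell explanations.* These are the explanations of [10]. Here $\Delta$ consists of strict inequalities and equations. It defines a cylindrical cell that contains the sample and on which the resultants of the $\ell_i$ have constant sign. Cylindrical means that the cell is defined by choosing from $\Delta$, at each level, either one equation or at most one lower and one upper bound. The chosen constraints must be solvable over every point satisfying those of lower levels. Any further constraints of $\Delta$ are redundant.

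*Fourier–Motzkin explanations.* These are used for linear arithmetic in MCSAT [9]. The $\ell_i$ are a lower and an upper bound, possibly given by equations, and $\Delta$ states that they leave no value for $v_j$. Alternatively, the two bounds force a value that a disequality excludes, and $\Delta$ states that the roots coincide.

## 3 Proof Calculi

For a clause $C$, we write $C^{=j}$, $C^{<j}$ and $C^{\le j}$ for its literals of the indicated levels.

### 3.1 A Proof System for Model-Constructing Search

The calculus Proj+Res has three rules.

- **(init)** Derive a clause of $F$.
- **(proj)** Derive $\{[f_0>0],\dots,[f_r>0]\}$, where $r\ge2$, $f_0+\dots+f_r=0$, and
$$\mathrm{lev}(f_0)=\mathrm{lev}(f_1)>\mathrm{lev}(f_2)>\dots>\mathrm{lev}(f_r).$$
- **(res)** Let $C_1,\dots,C_r$ have level at most $j$, and suppose that every orientation falsifies some $C_i^{=j}$. Derive $C_1^{<j}\cup\dots\cup C_r^{<j}$.

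We call the clauses of (proj) *axioms*. The levelwise format of (res) is that of Tentrup's calculus for clausal abstraction in QBF [19].

A *refutation* is a sequence of finite clause sets $\Gamma_n,\dots,\Gamma_0$ such that:

- $\Gamma_n$ consists of input clauses and axioms;
- every clause of $\Gamma_{j-1}$ follows from clauses of $\Gamma_j$ by (res) at level $j$;
- $\Gamma_0$ contains the empty clause;
- all hyperplanes belong to the basis of $F$.

A clause without literals of level $j$ can be copied from $\Gamma_j$ to $\Gamma_{j-1}$ by (res) with $r=1$. The *size* of a refutation is the number of its distinct clauses outside $F$. We do not charge for the propositional reasoning inside (res).

A refutation is *sampled* if every clause that lies outside $\Gamma_n$ and shares no literal with $F$ has a point at which all its forms are negative.

**Example 1.** Let $x\prec y$, and take the unit clauses $[y-x>0]$, $[y+x>0]$ and $[-y>0]$. From the first, the third and the axiom $\{[x-y>0],[y>0],[-x>0]\}$, rule (res) derives $[-x>0]$. Symmetrically it derives $[x>0]$. One application at level 1 gives the empty clause.

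**Lemma 1.** *Let $i\le j$, let $D\in\Gamma_i$, and let $\tau$ be an orientation. There is a clause $E\in\Gamma_j$ such that $E^{\le i}\subseteq D$ and all other literals of $E$ are false under $\tau$.*

*Proof.* Start with $D$. At each level, pass to a premise whose part at that level is false under $\tau$. Its lower part is contained in the previous clause. ∎

**Theorem 1.** *Proj+Res is sound. Every unsatisfiable formula with $n$ variables and $H$ hyperplanes has a sampled refutation of size $(H+n)^{2^{O(n)}}$.*

*Proof.* The solution set of $F$ is open. If it is nonempty, it contains a point on no basis hyperplane. This point satisfies all input clauses and axioms. Lemma 1, applied to the empty clause and an orientation agreeing with the point, then excludes a refutation.

For the upper bound, let $\beta$ be the size of the basis. By (1), $\beta\le(H+n)^{2^{O(n)}}$. The basis hyperplanes of level at most $j$ divide $\mathbb R^j$ into at most $(\beta+1)^j$ open chambers. For a chamber $Z$, let $C_Z$ be the set of basis literals of level at most $j$ that are false on $Z$. We place a subclause of each $C_Z$ in $\Gamma_j$, by downward induction on $j$. For $j=n$, take an input clause that is false on $Z$.

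Let $Z\subseteq\mathbb R^{j-1}$ be a chamber and $\tau$ an orientation. Over $Z$, the roots of the basis hyperplanes of level $j$ have a fixed strict order. There are two cases.

- Every true lower bound lies below every true upper bound. Then $\tau$ describes a chamber above $Z$, and we take the clause of that chamber.
- There are true bounds $[v_j-l>0]$ and $[u-v_j>0]$ with $l>u$ on $Z$. We take the axiom $\{[l-v_j>0],[v_j-u>0],[u-l>0]\}$.

In both cases the level-$j$ part is false under $\tau$ and the lower part lies in $C_Z$. Thus (res) derives a subclause of $C_Z$, whose forms are all negative on $Z$. We use $O(\beta^2)$ axioms and one clause per chamber. ∎

*Comparison to NLSAT.* We now show that lower bounds for the calculus apply to the algorithm.

**Theorem 2.** *If NLSAT refutes $F$ in $T$ steps, then $F$ has a Proj+Res refutation of size at most $T$. If the run uses only cell explanations, the refutation can be chosen sampled.*

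*Proof.* Evaluate each constraint $f\bowtie0$ under an orientation by giving $f$ the nonzero sign that the orientation prescribes. Resolution is sound for this evaluation. Call a clause of the run *trivial* if it contains a disequality or two inequalities of opposite direction on one hyperplane. Trivial clauses are true under all orientations. For a nontrivial clause $C$, obtain $C^\circ$ by deleting equations and making inequalities strict. Then $C$ and $C^\circ$ agree under all orientations.

We first show that $C^\circ$ contains an axiom whenever $C$ is a nontrivial explanation. Neither the $\ell_i$ nor $\Delta$ can contain an equation. For a Fourier–Motzkin explanation, this leaves only the case of two inequalities on distinct hyperplanes, where $C^\circ$ is an axiom with $r=2$.

For a cell explanation, the cell is open. Finitely many disequalities cannot exclude an open interval, so the $\ell_i$ include a lower and an upper bound whose roots satisfy $l\ge u$ at the sample. Their hyperplanes are distinct because $C$ is nontrivial. The form $l-u$ has constant sign on the open cell and is therefore positive there.

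Every form $\phi$ that is nonnegative on an open cylindrical cell is a sum of positive multiples of bounding forms of the cell, with distinct levels. Indeed, suppose that its top variable $v_i$ has positive coefficient; the other case is symmetric. The cell must have a lower bound $[g>0]$ at level $i$. Scale $g$ to cancel $v_i$. Then $\phi-g$ is the infimum of $\phi$ over the allowed interval for $v_i$. It is nonnegative on the cell and is zero or has lower level, so induction applies.

Write $l-u=g_2+\dots+g_r$ in this way. Then
$$\{[l-v_j>0],\ [v_j-u>0],\ [-g_2>0],\dots,[-g_r>0]\}$$
is an axiom contained in $C^\circ$.

Next, call input clauses and explanations *key clauses* of rank $n$. Call a resolvent a key clause of rank $j-1$ if its pivot has level $j$ and it has no constraint of level $j$ left. By induction along the run, we assign to every nontrivial key clause $C$ a clause $C'\subseteq C^\circ$ in the set $\Gamma_i$ given by its rank, and copy $C'$ down to its own level. Rank $n$ has been treated.

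For a key clause $C$ of rank $j-1$, unfold its derivation through all steps with pivots of level $j$. By (N2), the leaves are key clauses of level $j$ and rank at least $j$. Their lower parts lie in $C$, and their level-$j$ parts are propositionally contradictory. Hence every orientation falsifies the level-$j$ part of some leaf. That leaf is nontrivial, since $C$ is. Applying (res) to the clauses assigned to the nontrivial leaves gives $C'$.

The empty clause is a key clause, so we obtain a refutation. By (N1), its size is at most $T$.

Finally, suppose that all explanations are cell explanations, and let $C'$ lie outside $\Gamma_n$ and share no literal with $F$. Each of its literals originates in an explanation. Pivot levels do not increase along a derivation, so that explanation has higher level than the literal. The corresponding constraint of $C$ is therefore the negation $f\ge0$ of a strict cell constraint. By (N2), $f<0$ at the sample at which $C$ was derived. ∎

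### 3.2 A Doubly Exponential Lower Bound

Our formulas choose a form $h$ and assert both $h>0$ and $h<0$. After the auxiliary variables have been eliminated, a derived clause has to take a side on $h$. If $w$ such hyperplanes meet in a flat of codimension two, the refutation must either list all $2^w$ sign patterns or use the projection of the flat. These projections again meet in groups of $w$, and their coefficients have twice as many digits. The main difficulty is to exclude shortcuts through other hyperplanes that contain the same flats.

*The formulas.* Let $k\ge2$, and let $w\ge4$ be a power of two. Put
$$m=7k,\qquad N=m+k,\qquad L=w^{16},\qquad M=N\log_2L.$$
The *main variables* are $x_1,\dots,x_m,z_1,\dots,z_k$. Let $c_1,\dots,c_M$ list the forms $2^iX$, where $X$ is a main variable and $0\le i<\log_2L$. Their subset sums are exactly the homogeneous linear polynomials in the main variables with coefficients in $\{0,\dots,L-1\}$. Set $c_{M+t}=c_t$ for $1\le t\le M$.

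We add *selectors* $s_1,\dots,s_{2M}$ and, for each sign $\varepsilon\in\{+,-\}$, variables $y^\varepsilon_1,\dots,y^\varepsilon_{2M-1}$. Set $y^\varepsilon_0=y^\varepsilon_{2M}=0$. Let $\mu_{M+1}=L$, and $\mu_t=1$ for $t\neq M+1$. For $1\le t\le2M$ and $e\in\{0,1\}$, define
$$\varphi^\varepsilon_{t,e}=\varepsilon\,(\mu_t y^\varepsilon_{t-1}+e\,c_t-y^\varepsilon_t).$$
The formula $F_{k,w}$ consists of the $8M$ clauses
$$[-s_t>0]\vee[\varphi^\varepsilon_{t,1}>0],\qquad [s_t>0]\vee[\varphi^\varepsilon_{t,0}>0].$$
It has $n=N+6M-2=O(k\log w)$ variables. They are ordered as
$$x_1,\dots,x_m,\ z_1,\dots,z_k,\ s_1,\dots,s_{2M},\ y^+_M,\ y^-_M,$$
followed by the remaining $y^+_t$ and then the remaining $y^-_t$, each by increasing $t$.

For bits $e_1,\dots,e_{2M}$, let $A=\sum_{t\le M}e_tc_t$ and $B=\sum_{t>M}e_tc_t$. Telescoping gives
$$L\sum_{t\le M}\varphi^\varepsilon_{t,e_t}+\sum_{t>M}\varphi^\varepsilon_{t,e_t}=\varepsilon\,(LA+B). \tag{2}$$
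In a solution, put $e_t=1$ if $s_t\ge0$ and $e_t=0$ otherwise. Then all $\varphi^\varepsilon_{t,e_t}$ are positive, and (2) makes $LA+B$ both positive and negative. Thus $F_{k,w}$ is unsatisfiable.

*The basis.* A basis form is an *$\varepsilon$-form* if its top variable is some $y^\varepsilon_t$. It is a *main form* if its level is at most $N$. Put $Q=M(2L)^N$.

**Lemma 2.** *Every $\varepsilon$-form involves only main variables and variables $y^\varepsilon_t$. There are at most $Q$ such hyperplanes for both signs together. The only basis hyperplane with top variable $s_t$ is $s_t$. For $0\le d<k$, at most $Q^{2^{k-d}}$ basis hyperplanes have top variable $z_{d+1}$.*

*Proof.* Fix $\varepsilon$ and omit it. We claim that, for $t\ne M$, every basis hyperplane with top variable $y_t$ has a root of one of two types:

1. $\mu_ty_{t-1}+e\,c_t$;
2. $\delta y_M-\sum_{t<r\le M}e_rc_r$ if $t<M$, or $-\sum_{t<r\le2M}e_rc_r$ if $t>M$.

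Here $e,e_r,\delta\in\{0,1\}$. The input and coordinate hyperplanes with top variable $y_t$ have these types.

Consider the difference of two such roots. If their types differ and $t\notin\{1,M+1\}$, it has top variable $y_{t-1}$ and a root of type 2. In all other cases it equals, up to sign,
$$\gamma y_M+G,\qquad\gamma\in\{0,1,-1,L\}, \tag{3}$$
where $G$ is a polynomial in the main variables with integer coefficients in $(-L,L)$. The claim follows by downward induction. The coordinate hyperplanes of $y_M$ and of the main variables also have the shape (3).

For each $t$ there are at most $2+2\cdot2^M\le4L^N$ roots. Over both signs, the hyperplanes listed so far thus number at most $16ML^N+8(2L)^N\le Q$. Eliminating $y^-_M$ and $y^+_M$ adds only resultants of pairs of them, and these are main forms. Selectors occur in no other hyperplanes and produce no resultants. Hence $|\mathcal B_N|\le Q^2$, and (1) gives the last statement. ∎

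*A tree of hyperplanes.* For $0\le d\le k+1$, let
$$L_d=w^{\,1+15\cdot2^{k+1-d}}.$$
Then $L_{k+1}=L$, and for $d\ge1$ we have $L_d^2=wL_{d-1}$ and $L_{d-1}\ge4L_d$.

A *seed* is a vector $\xi\in\{0,\dots,L_1^2-1\}^m$. A *node* is a word $\nu$ over $\{0,\dots,w-1\}$ of length $d\le k$, and a *leaf* if $d=k$. Given a seed, we attach to each node a homogeneous linear polynomial $h_\nu$ in $x,z_1,\dots,z_d$ with integer coefficients in $[0,L_{d+1}^2)$.

At the root, $h_\emptyset=\xi\cdot x$. At any node, coefficientwise division with remainder gives
$$h_\nu=L_{d+1}A_\nu+B_\nu,$$
where $A_\nu$ and $B_\nu$ have coefficients in $[0,L_{d+1})$. For $d<k$, define the children by
$$h_{\nu i}=h_\nu+(L_{d+1}-i)(z_{d+1}-A_\nu)=B_\nu+iA_\nu+(L_{d+1}-i)z_{d+1}. \tag{4}$$
Their coefficients are nonnegative and smaller than $wL_{d+1}=L_{d+2}^2$, as required. For $\xi\ne0$, the children are $w$ distinct hyperplanes with top variable $z_{d+1}$.

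For $\xi\neq0$, choose $p_\emptyset\in\mathbb R^m$ such that the forms vanishing at $p_\emptyset$ are exactly the multiples of $h_\emptyset$. This is possible because a hyperplane is not a countable union of proper subspaces. Put $p_{\nu i}=(p_\nu,A_\nu(p_\nu))$. All children of $\nu$ have the same point, and $h_\nu(p_\nu)=0$ at every node.

Now fix a leaf $\nu=i_1\dots i_k$. Write $h_d$ and $A_d$ for the polynomials at its prefix of length $d$, and put $a_d=z_d-A_{d-1}$. Thus $h_d=h_{d-1}+(L_d-i_d)a_d$. By eliminating $z_d,\dots,z_1$ in turn, we see that the forms of level at most $m+d$ vanishing at $p_\nu$ are the nonzero members of
$$\mathrm{span}(h_0,a_1,\dots,a_d). \tag{5}$$
In (5), $h_0$ may be replaced by any of $h_1,\dots,h_d$.

The leaf determines bits $e_t$ by $A_\nu=\sum_{t\le M}e_tc_t$ and $B_\nu=\sum_{t>M}e_tc_t$. Define $Y_0=0$ and $Y_t=\mu_tY_{t-1}+e_tc_t$, so that $Y_{2M}=h_k$. For an $\varepsilon$-form $f$, let $f^*$ result from substituting $Y_t$ for each variable $y^\varepsilon_t$. The leaf is *clean* if the following two conditions hold.

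- **(C1)** For $0\le d<k$, every basis form with top variable $z_{d+1}$ that vanishes at $p_\nu$ lies in $\mathrm{span}(h_d,h_{d+1})$.
- **(C2)** For every $\varepsilon$-form $f$ with $f^*(p_\nu)=0$, the polynomial $f^*$ is a multiple of $h_k$, possibly zero.

A seed is *good* if it is nonzero and all leaves are clean.

**Lemma 3.** *At least half of the seeds are good.*

*Proof.* Choose $\xi$ uniformly and fix a leaf. The *$x$-part* of a linear polynomial is its vector of coefficients on $x_1,\dots,x_m$. Let $\eta_d$ and $\alpha_d$ be the $x$-parts of $h_d$ and $A_{d-1}$. Coordinatewise,
$$\alpha_d=\lfloor\eta_{d-1}/L_d\rfloor,\qquad\eta_d=\eta_{d-1}-(L_d-i_d)\alpha_d. \tag{6}$$

We first show that, for every vector $\eta$,
$$\Pr[\eta_d=\eta]\le(2/L_d)^m. \tag{7}$$
The coordinates are independent, so consider one of them. The range of this coordinate of $\xi$ splits into $R_d$ intervals, on each of which the coordinate of $\eta_d$ is a translate of that of $\xi$. Here $R_0=1$. By (6), the next step cuts an interval of length $\ell$ into at most $\ell/L_d+2$ pieces, so
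$$R_d\le L_1^2/L_d+2R_{d-1}.$$
Since $L_{d-1}\ge4L_d$, induction gives $R_d\le2L_1^2/L_d$. Each interval contains at most one preimage of a given value, which proves (7).

Suppose that $\xi\ne0$ and the leaf is not clean. Take a violating hyperplane $f$. For a violation of (C1), take its index $d$ and put $g=f$. For a violation of (C2), put $d=k$ and $g=f^*$. By (5),
$$g=\lambda h_d+\sum_{j=1}^{\min(d+1,k)}\lambda_ja_j,$$
and $\lambda_j\ne0$ for some $1\le j\le d$. Let $j$ be the least such index.

Taking $x$-parts shows that $\alpha_j$ lies in the span of the $x$-parts of $g$, $h_d$ and $a_{j+1},\dots,a_{\min(d+1,k)}$. These are at most $k+1$ vectors. For fixed $f$, they are all determined by $\eta_j$. Indeed, (6) determines all later $\eta$'s and $\alpha$'s, and $\eta_k$ determines the $x$-parts of the $Y_t$.

Fix $d$, $j$ and $f$. There are at most $(wL_j)^m$ choices for $\eta_j$. Each leaves at most $L_j^{k+1}$ choices for $\alpha_j$, since a subspace of dimension at most $k+1$ has at most that many points in $\{0,\dots,L_j-1\}^m$. The pair $(\eta_j,\alpha_j)$ determines $\eta_{j-1}$. By (7), the probability of this violation is at most
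$$(wL_j)^m\,L_j^{k+1}\,(2/L_{j-1})^m=(2w^2)^mL_j^{-(m-k-1)}\le(2w^2)^mL_d^{-(m-k-1)}.$$
By Lemma 2, there are at most $Q^{2^{k-d}}$ choices for $f$, independently of $\xi$. Summing over them gives at most
$$(2w^2)^m\bigl(Q\,w^{-30(m-k-1)}\bigr)^{2^{k-d}}. \tag{8}$$

For $k\ge2$ and $w\ge4$, we have $M=128k\log_2w\le w^{3k}$ and $(2L)^N\le w^{132k}$. Hence $Q\le w^{135k}$. Moreover, $30(m-k-1)\ge165k$ and $(2w^2)^m\le w^{18k}$. So (8) is at most $w^{-12k}$.

There are $w^k$ leaves and at most $k^2\le w^k$ pairs $(d,j)$. Including the zero seed, the probability that $\xi$ is not good is at most $w^{-10k}+L_1^{-2m}<1/2$. ∎

*Forcing hyperplanes into the refutation.* Fix a refutation of $F_{k,w}$ and a good seed. A node $\nu$ of length $d$ is *forced* if every clause of $\Gamma_{m+d}$ falsified by $p_\nu$ mentions $h_{\nu'}$ for some prefix $\nu'$ of $\nu$, possibly $\nu$ itself.

**Lemma 4.** *Every leaf is forced.*

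*Proof.* Let $\nu$ be a leaf, and let $D\in\Gamma_N$ be falsified by $p_\nu$. Extend $p_\nu$ to a point $P$ by setting $s_t=2e_t-1$ and $y^\varepsilon_t=Y_t(p_\nu)$. All forms $\varphi^\varepsilon_{t,e_t}$ vanish at $P$. For $t=2M$, this uses $h_k(p_\nu)=0$.

For fixed $\varepsilon$, these $2M$ forms are linearly independent. The only combination that cancels all $y^\varepsilon_t$ is, up to scaling, the one in (2), and it gives $\varepsilon h_k\ne0$. Hence there is a point $P^\varepsilon$ near $P$ at which they are all positive. Choose it on no basis hyperplane, and so close that every basis form nonzero at $P$ keeps its sign.

Let $\tau$ orient the selectors as at $P$ and the $\varepsilon$-forms as at $P^\varepsilon$. Every input clause contains a literal of level above $N$ that is true under $\tau$. Lemma 1 therefore yields an axiom
$$E=\{[f_0>0],\dots,[f_r>0]\}$$
whose main literals lie in $D$ and whose other literals are false under $\tau$. In both cases $f_i(P)\le0$. Since the $f_i$ sum to zero, they all vanish at $P$. In particular, none is a selector.

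It suffices to find a main form $f_i$ that is a multiple of one of $h_0,\dots,h_k$. If $\mathrm{lev}(f_0)\le m$, then $f_0$ is a multiple of $h_0$ by (5). Otherwise, we claim that for some $\ell\ge1$ and some $d$,
$$f_0+\dots+f_\ell\text{ is a nonzero multiple of }h_d,\text{ and }f_{\ell+1},\dots,f_r\text{ are main forms.} \tag{9}$$

Suppose first that $f_0$ has top variable $z_{d+1}$. By (C1), $f_0+f_1$ lies in $\mathrm{span}(h_d,h_{d+1})$. It is nonzero and has the level of $f_2$, so it is a multiple of $h_d$. Thus (9) holds with $\ell=1$.

Suppose next that $f_0$ is an $\varepsilon$-form. Then $E$ contains no form of the opposite sign. By Lemma 2, the top variable of the highest such form would occur in no other $f_i$ and could not cancel. So $f_0,\dots,f_\ell$ are $\varepsilon$-forms for some $\ell\ge1$, and the rest are main forms.

The sum $S=f_0+\dots+f_\ell$ is negative at $P^\varepsilon$, hence nonzero. It equals $-(f_{\ell+1}+\dots+f_r)$, so it contains only main variables, and therefore $S=f_0^*+\dots+f_\ell^*$. Each summand satisfies $f_i^*(p_\nu)=f_i(P)=0$. By (C2), $S$ is a multiple of $h_k$. This proves (9).

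Given (9), we have $\ell<r$. The remaining forms have distinct levels, so $f_{\ell+1}$ has the level of $h_d$. If $d=0$, then $f_{\ell+1}$ is a multiple of $h_0$ by (5).

If $d\ge1$, then $f_{\ell+1}\in\mathrm{span}(h_{d-1},h_d)$ by (C1). The sum $f_0+\dots+f_{\ell+1}$ lies in this span and does not contain $z_d$, so it is a multiple of $h_{d-1}$. If it is zero, then $f_{\ell+1}$ is a multiple of $h_d$. Otherwise (9) holds for $\ell+1$ and $d-1$, and we repeat the argument. ∎

**Lemma 5.** *Suppose that a node $\nu$ of length $d<k$ is not forced, but all its children are. For every orientation of the $w$ hyperplanes $h_{\nu i}$, some clause of $\Gamma_{m+d+1}$ mentions all of them, using only literals on them that are false under this orientation.*

*Proof.* Let $D\in\Gamma_{m+d}$ be falsified by $p_\nu$ and mention no $h_{\nu'}$ for a prefix $\nu'$ of $\nu$. Let $q$ be the common point of the children. All $h_{\nu i}$ vanish at $q$. We can thus extend the given orientation to an orientation $\tau$ that agrees with $q$ on all hyperplanes of level at most $m+d+1$ not containing $q$.

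Lemma 1 gives $E\in\Gamma_{m+d+1}$ with lower part contained in $D$ and with level-$(m+d+1)$ part false under $\tau$. The point $q$ falsifies $E$. Moreover, $E$ mentions no $h_{\nu'}$ for a prefix $\nu'$ of $\nu$, since that literal would lie in $D$. As every child is forced, $E$ mentions every $h_{\nu i}$. ∎

**Theorem 3.** *Every Proj+Res refutation of $F_{k,w}$ has size at least $\min\{2^w,2^{2^k}\}$. Every sampled refutation has size at least $2^{2^k}$.*

*Proof.* Suppose that the root is not forced for some good seed. By Lemma 4, some node $\nu$ satisfies the hypothesis of Lemma 5. Its $2^w$ orientations give distinct clauses. These contain only main variables and so are not input clauses. Hence the size is at least $2^w$.

This case cannot occur in a sampled refutation. One of the clauses contains
$$[-h_{\nu0}>0],\qquad[h_{\nu1}>0],\qquad[-h_{\nu2}>0].$$
It shares no literal with $F_{k,w}$. It is not an axiom, because it has three hyperplanes of the same level. By (4), $h_{\nu0}+h_{\nu2}=2h_{\nu1}$, so its forms cannot all be negative at one point.

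Suppose now that the root is forced for every good seed $\xi$. Apply Lemma 1 to the empty clause and an orientation that agrees with $p_\emptyset$ on all hyperplanes of level at most $m$ not containing it. We obtain a clause of $\Gamma_m$ falsified by $p_\emptyset$, and this clause mentions $\xi\cdot x$.

A hyperplane arises from at most $L_1^2$ seeds. By Lemma 3, the refutation therefore mentions at least $L_1^{2(m-1)}/2$ hyperplanes of level at most $m$. None occurs in the input, so each occurs in an axiom. An axiom has at most $n+1$ literals, and $2(n+1)\le14M\le L_1$. Thus the size is at least
$$\frac{L_1^{2(m-1)}}{2(n+1)}\ \ge\ L_1\ \ge\ 2^{2^k}.\qquad∎$$

Together with Theorem 2, this gives our main result.

**Corollary 1.** *Let $k\ge2$.*

1. *The formula $F_{k,4}$ has $O(k)$ variables, $O(k)$ binary clauses, and integer coefficients of absolute value at most $2^{32}$. Every run of NLSAT with cell explanations needs at least $2^{2^k}$ steps to refute it.*
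2. *The formula $F_{k,2^k}$ has $O(k^2)$ variables and binary clauses, with coefficients of $O(k)$ bits. Every run of NLSAT with any mixture of cell and Fourier–Motzkin explanations needs at least $2^{2^k}$ steps to refute it.*

By Theorem 1, the bound $2^{2^{\Omega(n)}}$ for sampled refutations is optimal up to the constant in the top exponent.

*Comparison to $\mathrm{Res}^*(T)$.* This system combines unrestricted resolution with arbitrary valid clauses [18]. It refutes $F_{k,w}$ with $O(M)$ clauses of constant width. One derives $y^+_t<y^-_t$ for $t=1,\dots,2M-1$ in turn, each time by a case distinction on $s_t$. The same step for $t=2M$ gives a contradiction. Thus $F_{k,4}$ separates $\mathrm{Res}^*(T)$ from NLSAT by a double exponential.

### 3.3 Fresh Hyperplanes

We conclude this section by showing that the variable order alone does not cause the lower bound. Proj+Res *with fresh hyperplanes* has the same rules but drops the restriction to the basis.

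**Theorem 4.** *Every unsatisfiable formula with $n$ variables and $H$ hyperplanes has a refutation with fresh hyperplanes of size $(H+n)^{O(n)}$.*

*Proof.* Let $\mathcal H$ consist of the input hyperplanes and their pairwise resultants, so $|\mathcal H|\le H^2$. We define satisfiable sets of literals, called *regions*.

The only region of level 0 is $\emptyset$. A region of level $j$ is obtained from one of level $j-1$ in two steps. First, add one literal for each input hyperplane of level $j$, keeping the set satisfiable. Then go through the resultants of level $j$ in a fixed order. Whenever one cuts the current solution set, add either of its literals.

Distinct regions of level $j$ define distinct chambers of the hyperplanes in $\mathcal H$ of level at most $j$. So there are at most $(H^2+1)^j$ of them.

For each region $\Lambda$ we derive a subclause of $\overline\Lambda$, the set of its opposite literals. At level $n$, an input clause serves. Let $\Lambda$ have level $j-1$, and let $\tau$ be an orientation. We need a premise whose level-$j$ part is false under $\tau$ and whose lower part lies in $\overline\Lambda$.

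If the true literals on the input hyperplanes of level $j$ are satisfiable together with $\Lambda$, follow $\tau$ through the construction and take the clause of the resulting region.

Otherwise, these literals include bounds $[v_j-l>0]$ and $[u-v_j>0]$ with $l>u$ at some solution of $\Lambda$. The resultant $l-u$ does not cut the solution set of $\Lambda$, so it is positive throughout. By Farkas' lemma and Carathéodory's theorem,
$$l-u=g_1+\dots+g_r,\qquad r\le n,$$
where each $[g_i>0]$ belongs to $\Lambda$. Put $\rho_i=u+g_1+\dots+g_i$.

Under $\tau$, the literal $[v_j-\rho_i>0]$ is false for $i=0$ and true for $i=r$. At an index $i$ where it changes from false to true, the axiom
$$\{[\rho_i-v_j>0],\ [v_j-\rho_{i-1}>0],\ [-g_i>0]\}$$
is the required premise. Each region needs at most $nH^2$ axioms, which gives the size bound. ∎

## 4 Related Work

Davenport and Heintz [5], Weispfenning [20], and Brown and Davenport [2] proved doubly exponential lower bounds for real quantifier elimination and for CAD. Those in [2,20] already hold for linear constraints, and the doubling of the number of digits at each level is familiar from them. They use quantifier alternation to force a large output formula or a large decomposition. A refutation of a quantifier-free formula need not contain either, as Theorem 4 illustrates. The gap between CAD and the complexity of the existential fragment is also noted in the work on cylindrical algebraic coverings [1].

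Robere, Kolokolova and Ganesh [18] introduced $\mathrm{Res}(T)$ and $\mathrm{Res}^*(T)$ as models of SMT solvers. The closest work to ours is the equivalence of MCSAT and $\mathrm{Res}^*(T)$ by Kremer, Ábrahám and Ganesh [12]. They observe that their simulation may fail to be polynomial for implementations that detect only univariate conflicts, and they attribute the overhead to the cost of theory reasoning. Corollary 1 exhibits a doubly exponential overhead in a theory whose conjunctions are decidable in polynomial time.

Model-constructing procedures for linear arithmetic go back to [11,13]. Their ability to introduce new atoms helps on diamond formulas, where DPLL(T) enumerates exponentially many conflicts; see [7] for such lower bounds. Our two chains are a variant of diamond formulas. They show that DPLL(T) can also be exponentially faster, since it never needs more than singly exponential time on linear inputs.

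Order restrictions are known to cause exponential or superpolynomial losses in propositional resolution [6] and in Q-resolution [8], and they have been studied for clause learning [15]. In those settings the set of atoms is fixed, which caps refutation size at singly exponential. Our argument has to control the atoms that the refutation itself introduces.

## 5 Conclusion

We have introduced a calculus that captures NLSAT on linear formulas and proved a doubly exponential lower bound for it. No choice of samples, decisions, restarts or projection operator makes NLSAT singly exponential in the worst case. The bound results from combining the variable order with the projection basis, and it disappears when fresh hyperplanes are allowed.

Our results concern a given, static variable order. They do not cover solvers that reorder variables during search or resolve on atoms out of order. It remains open whether some formulas are doubly exponentially hard for every order, and whether the exponent $\sqrt n$ for Fourier–Motzkin explanations can be improved to $n$.
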